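# The birth of the $k$-core in the random graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k$-core of the Erdős–Rényi random graph process at the step $\tau$ at which it first becomes non-empty. Janson and Luczak asked whether its size then fluctuates on the scale $n^{1/2}$, and how it grows immediately afterwards. For every $k\ge3$ we prove that the fluctuations have order $n^{2/3}$ and follow Chernoff's distribution. We also find the scaling limit of the core over the next $O(n^{1/3})$ steps, during which single edges attach nearly tree-like pieces of order $n^{2/3}$. Finally, for all large $k$, we show that with high probability the first $k$-regular subgraph appears exactly at step $\tau$.

## 1. Introduction

The $k$-core of a graph is its largest subgraph of minimum degree at least $k$. It is found by peeling, that is, by deleting vertices of degree less than $k$ until none is left. Peeling is a bootstrap percolation in which a vertex of degree $d$ has threshold $d-k+1$. Cores of random graphs were introduced by Bollobás [3], and Łuczak [18] showed that for $k\ge3$ they are either empty or of linear size. Pittel, Spencer and Wormald [20] found the critical average degree $c_k$ and the limiting size of the core.

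Much finer results are available for a fixed number of edges. They include the degree distribution of the core [5], central and local limit theorems [14, 8], and its robustness under edge deletion [23]. For the 2-core of a random hypergraph, Dembo and Montanari [9] expressed the finite-size correction to the threshold through the minimum of a Brownian motion with parabolic drift.

Less is known about the core at the random step $\tau$ at which it is born. For $k\ge15$ it is already Hamiltonian [17]. Janson and Luczak [14] proved that $\tau$ is asymptotically Gaussian. In Remark 1.6 of that paper they observe that the size of the first core is within $o(n^{3/4})$ of its limiting value, and they raise three questions.

1. Are the fluctuations of this size of order $n^{1/2}$?
2. How does the rapid initial growth of the core take place?
3. What is the structure of the subgraphs that it absorbs?

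To our knowledge these questions have remained open.

Another question about this moment concerns $k$-regular subgraphs, which must lie in the $k$-core. Bollobás, Kim and Verstraëte [4] proved that for $k=3$ they appear at a strictly larger density than the core, and conjectured the same for all $k\ge4$. Pretti and Weigt [22] predicted equal densities for $k\ge4$. After [21, 6, 2], the best published bound is that of Mitsche, Molloy and Prałat [19]: for large $k$, average degree $c_k+e^{-k/300}$ suffices. This leaves a linear number of steps between the two hitting times.

In this paper we answer the three questions for every $k\ge3$. The answer to the first is negative. We then use the same construction to show that, for large $k$, the delay between the core and the first $k$-regular subgraph is zero steps.

The main difficulty is that the first core is selected by the whole history of the process, so limit theorems for a single graph do not describe it. We overcome this with an idea from the work of Torrisi, Garetto and Leonardi [24] on the stochastic block model. The outcome of a monotone activation process does not depend on the order of exploration. One may therefore interleave two supplies of unexplored objects so that the exploration follows a prescribed curve, along which the relevant counts are binomial and have exponential tails. In [24] the supplies are two communities. Here they are the edges waiting to be peeled and the edges waiting to be removed when time is reversed.

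We implement this with the labelled half-edges of Janson and Luczak [13] and Kim [15]. The encoding by a reflected walk is in the spirit of Aldous [1], and the exponent $2/3$ arises as in [9, 16].

Section 2 describes the model, and Section 3 states the results. Section 4 presents the chain construction and outlines the proofs, which are given in Section 5. Auxiliary material is collected in the appendices.

## 2. The random graph process and its core

### 2.1. Model description

Let $e_1,e_2,\dots$ be the edges of the complete graph on $n$ vertices in uniformly random order, and let $G_m$ consist of the first $m$ of them. Fix $k\ge3$. Let $K_m$ be the $k$-core of $G_m$, with $v(K_m)$ vertices and $e(K_m)$ edges, and set
$$\tau:=\min\{m:K_m\ne\emptyset\}.$$

Limits are taken as $n\to\infty$, and "whp" means with probability tending to one. We use $O_p$ and $o_p$ as usual, and $\tilde O(x)$ stands for $O(x\log^Cn)$ with $C$ constant.

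Put $\pi_j(\lambda):=e^{-\lambda}\lambda^j/j!$ and $\psi_j:=\sum_{i\ge j}\pi_i$. A degree sequence *fits $\lambda$ within $\eta$* if all degrees lie in $[k,\log^2n]$ and, for every $j\ge k$, the number of vertices of degree $j$ differs from $n\pi_j(\lambda)$ by at most $\eta$.

### 2.2. Model parameters

Define
$$g(\lambda):=\psi_{k-1}(\lambda)-\lambda\pi_{k-2}(\lambda)=\psi_k(\lambda)-(k-2)\pi_{k-1}(\lambda).$$
We have $g(0)=0$, $g(\infty)=1$ and $g'(\lambda)=(\lambda-k+2)\pi_{k-2}(\lambda)$. So $g$ has a unique positive zero $\lambda_k$, and $\lambda_k>k-2$. The derivative of $\lambda/\psi_{k-1}(\lambda)$ is $g/\psi_{k-1}^2$. This function therefore has a unique, non-degenerate minimum, equal to
$$c_k=\lambda_k/\psi_{k-1}(\lambda_k)=1/\pi_{k-2}(\lambda_k).$$
We set
$$\beta:=g'(\lambda_k),\qquad \sigma^2:=\psi_k(\lambda_k)+(k-2)^2\pi_{k-1}(\lambda_k),\qquad\theta:=(\lambda_k/c_k)^2,$$
$$\xi:=(2\sigma/\beta)^{2/3},\qquad a_k:=\xi\,\pi_{k-1}(\lambda_k),\qquad b_k:=\beta\xi^2/(4\theta).$$

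### 2.3. The core near its threshold: a short review

We use the following known facts.

- **(R1)** [18] There is $\delta>0$ such that whp every non-empty $K_m$ with $2m/n\le c_k+1$ has at least $\delta n$ vertices.
- **(R2)** [14, Theorem 1.4] $(\tau-c_kn/2)/\sqrt n$ converges in law to a centred Gaussian variable.
- **(R3)** [14, Theorem 1.3(iii)] Let $c=2m/n\to c_k$ with $\sqrt n(c-c_k)\to\infty$, and let $\hat\lambda$ be the larger root of $\lambda/\psi_{k-1}(\lambda)=c$. Then $v(K_m)=n\psi_k(\hat\lambda)+O_p\big(\sqrt{n/(c-c_k)}\big)$.
- **(R4)** For fixed $m$, given its vertex set and degrees, $K_m$ is a uniform simple graph with those degrees. Indeed, replacing the core by another such graph does not affect the peeling.
- **(R5)** [21] $c_k-k\sim\sqrt{k\log k}$ as $k\to\infty$.

## 3. Main results

### 3.1. The scaling limit at birth

Let $W$ be a two-sided standard Brownian motion. Define
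$$\Gamma(u):=W(u)+u^2,\qquad Y(s):=\max\{u\in\mathbb R:\Gamma(u)\le\min\Gamma+s\},\quad s\ge0.$$
The process $Y$ is non-decreasing and right-continuous. Its initial value is the unique minimizer of $\Gamma$, whose law is Chernoff's distribution [7, 11].

**Theorem 3.1.** *For every $k\ge3$, the processes*
$$Y_n(s):=\frac{v\big(K_{\tau+\lfloor b_kn^{1/3}s\rfloor}\big)-\psi_k(\lambda_k)n}{a_kn^{2/3}},\qquad s\ge0,$$
*converge in law to $Y$ in the Skorokhod $J_1$ topology on $D[0,\infty)$. In particular,*
$$\frac{v(K_\tau)-\psi_k(\lambda_k)n}{a_kn^{2/3}}\ \xrightarrow{d}\ \operatorname*{argmin}_{u\in\mathbb R}\,\{W(u)+u^2\}.$$

Let $A_m:=V(K_m)\setminus V(K_{m-1})$ be the set of vertices absorbed at step $m$.

**Theorem 3.2.** *Let $k\ge3$. Every non-empty $A_m$ induces a connected subgraph $K_m[A_m]$. For every fixed $s_0>0$,*
$$\sum_{\tau<m\le\tau+s_0n^{1/3}}\Big[\sum_{v\in A_m}\big(\deg_{K_m}(v)-k\big)+\big(e(K_m[A_m])-|A_m|\big)_+\Big]=O_p(n^{1/3}).$$

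These results can be read as follows. A fixed $u$ almost surely fails to minimize $\Gamma$ on $[u,\infty)$. By Fubini's theorem the closed range of $Y$ is Lebesgue-null, so $Y$ increases only by jumps. Convergence in $J_1$ means that each jump is caused by a single edge. That edge attaches a connected piece with order $n^{2/3}$ vertices. The piece is a tree up to $O_p(n^{1/3})$ edges, and all but $O_p(n^{1/3})$ of its vertices have core degree exactly $k$.

As $s\to\infty$ we have $Y(s)\sim\sqrt s$, which matches the square-root growth found in [14]. For $k=3$, the constants are $\psi_3(\lambda_3)\approx0.268$, $a_3\approx0.90$ and $b_3\approx2.34$.

### 3.2. Regular subgraphs at birth

**Theorem 3.3.** *There is $k_0$ such that, for every $k\ge k_0$, whp $K_\tau$ has a $k$-regular subgraph containing every vertex whose degree in $K_\tau$ exceeds $k$. In particular, whp the first $k$-regular subgraph of the process appears at step $\tau$.*

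The Gaussian limit (R2) therefore holds for this hitting time as well. By [4] the statement is false for $k=3$. We do not optimize $k_0$, and we make no claim for $4\le k<k_0$.

## 4. Overview of the methodology

### 4.1. A chain construction for the whole process

Take a set of vertices carrying an even number of half-edges, and a number $\ell_0>0$. Give the half-edges independent uniform labels in $(0,\ell_0)$. A half-edge is *living* until it is removed. A vertex is *heavy* if it has at least $k$ living half-edges, and *light* otherwise. Step $i=1,2,\dots$ has two parts.

1. If some light vertex has a living half-edge, remove the first such half-edge in a fixed order (a *peeling step*). Otherwise remove the living half-edge with the largest label (a *deletion step*).
2. Remove the living half-edge with the largest label, called the *partner*, and pair it with the half-edge removed in part 1. Denote its label by $\ell_i$.

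After step $i$, let $L_i$ be the number of living half-edges at light vertices, and $J_i$ the number of deletion steps made. Let $R_i$ be the number of steps whose partner was at a vertex that was light just before the partner's removal. We call $i$ a *core time* if $L_i=0$.

Let $D_v(\lambda)$ be the number of labels at $v$ smaller than $\lambda$. Put
$$N_j(\lambda):=\#\{v:D_v(\lambda)=j\},\qquad X(\lambda):=\sum_v\varphi(D_v(\lambda)),\qquad\varphi(j):=\begin{cases}j,&j\ge k,\\2k-2,&j<k.\end{cases}$$
These quantities depend only on the labels, and not on the order of exploration.

**Proposition 4.1.**

*(i) The chain generates a uniform pairing. At the first core time, the living half-edges form the $k$-core of the resulting multigraph. Each later core time gives the core obtained from the previous one by deleting a uniformly chosen edge.*

*(ii) After step $i$, a vertex $v$ is heavy if and only if $D_v(\ell_i)\ge k$. In that case it has exactly $D_v(\ell_i)$ living half-edges.*

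*(iii) We have $|X(\lambda)-X(\ell_i)|\le k$ for $\lambda\in(\ell_{i+1},\ell_i]$, and*
$$L_i=L_0+X(\ell_i)-X(\ell_0)+2J_i-2R_i.\tag{1}$$

The proof is in Appendix A.

### 4.2. High-level description of the proofs

For Theorems 3.1 and 3.2 we start slightly above the threshold and reverse time. Our strategy deletes an edge only when nothing is left to peel. This keeps $L_i$ small, and so $R_i$ is negligible. By (1), the successive cores then correspond to the record minima of $X$ as $\lambda$ decreases. The first core of the forward process corresponds to the last record. The mean of $X$ has a parabolic minimum at $\lambda_k$, which competes with Brownian fluctuations on the scale $|\lambda-\lambda_k|\approx n^{-1/3}$.

For Theorem 3.3 we follow the two-stage plan of [19]: first deal with rare obstructing vertices, then apply Tutte's theorem. In [19] the obstructions are deleted. This sets off avalanches and requires a margin above $c_k$, which is not available at birth. We keep the obstructing vertices. Their degrees are reduced to $k$ by deleting edges and whole clusters of degree-$k$ vertices, chosen so that no further vertex drops below degree $k$. To show that such a choice exists, we again choose the order of exploration so that all counts are dominated by binomials.

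## 5. Proofs

### 5.1. Preliminaries

Throughout, $m_0:=\lfloor c_kn/2+n^{0.52}\rfloor$. By (R2), whp $m_0-\tau\ge n^{0.51}$. The next two lemmas are proved in Appendix B.

**Lemma 5.1.** *Let $\ell_0$ be bounded and bounded away from zero. With probability $1-n^{-\omega(1)}$ the following estimates hold for all $j\ge k$ and $\lambda\le\ell_0$.*

*(a) If $\ell_0n$ half-edges are assigned independently to uniform vertices among $n$, then $|N_j(\lambda)-n\pi_j(\lambda)|\le\sqrt n\log n$, and all degrees are at most $\log^2n$.*

*(b) If the degree sequence is fixed and fits $\ell_0$ within $\sqrt n\log n$, then $N_j(\lambda)=n\pi_j(\lambda)+\tilde O(\sqrt n)$.*

**Lemma 5.2.** *Whp, for every $m\in[\tau,m_0]$, the degree sequence of $K_m$ fits some $\lambda=\lambda_k+O(n^{-0.24})$ within $\sqrt n\log n$.*

### 5.2. Proof of Theorem 3.1

**Step 1: reduction to the chain.** By Lemma 5.2 and (R3), whp the degrees of $K_{m_0}$ fit some $\ell_0$ within $\sqrt n\log n$, where $\ell_0-\lambda_k$ is positive and of order $n^{-0.24}$. Condition on such a degree sequence and run the chain on it. Write $P^*$ for the law of the chain.

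Given $G_m$ and all later edges, $e_m$ is uniform among the edges of $G_m$. Also, $K_{m-1}\ne K_m$ exactly when $e_m\in K_m$. So the distinct cores in the sequence $K_{m_0},K_{m_0-1},\dots$ arise by repeatedly deleting a uniform edge of the current core. By (R4) and Proposition 4.1(i), they can be identified with the cores of the chain under $P^*(\,\cdot\mid\text{simple})$.

By (T3) in Appendix C, $P^*(\text{simple})$ is bounded away from zero. Hence whp statements and $O_p$ bounds under $P^*$ remain valid after this conditioning.

Put $w:=n^{-0.23}$ and $\mathcal I:=[\lambda_k-w,\ell_0]$. Let $I$ be the last step with $\ell_I\in\mathcal I$. Each step uses at least one new label, so $I=O(nw)$ whp.

By Lemma 5.1(b), a core found at level $\ell_i$ has
$$n\psi_k(\ell_i)+\tilde O(\sqrt n)\tag{2}$$
vertices. By Lemma 5.2, whp every non-empty core has at least $n\psi_k(\lambda_k)-O(n^{0.76})$ vertices. Since $nw=n^{0.77}$, whp the last core time up to $I$ gives $K_\tau$.

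**Step 2: the limit of $X$ under $P^*$.** As $\lambda$ decreases, the labels counted by $D_v(\lambda)$ disappear independently at rate $1/\lambda$. Thus $X$ jumps by $-1$ at rate $\lambda^{-1}\sum_{j>k}jN_j(\lambda)$, and by $k-2$ at rate $\lambda^{-1}kN_k(\lambda)$.

On $\mathcal I$ these rates are always $O(n)$. By Lemma 5.1(b), whp they equal $n\psi_k(\lambda)+\tilde O(\sqrt n)$ and $n\pi_{k-1}(\lambda)+\tilde O(\sqrt n)$ throughout $\mathcal I$. Subtracting the compensator, we obtain whp
$$X(\lambda)-X(\lambda_k)=n\int_{\lambda_k}^\lambda g(y)\,dy+M(\lambda)-M(\lambda_k)+\tilde O(\sqrt n)\,|\lambda-\lambda_k|,\qquad\lambda\in\mathcal I.\tag{3}$$
Here $M$ is a martingale in the direction of decreasing $\lambda$, with jumps bounded by $k$. Its predictable quadratic variation grows at rate $O(n)$ always, and at rate $(\sigma^2+o(1))n$ whp.

For $\lambda_k+\xi un^{-1/3}\in\mathcal I$, set
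$$\Gamma_n(u):=\frac{X(\lambda_k+\xi un^{-1/3})-X(\lambda_k)}{2\theta b_kn^{1/3}},$$
and define $M_n$ from $M$ in the same way. The constants satisfy $2\theta b_k=\beta\xi^2/2=\sigma\sqrt\xi$. So (3) gives, uniformly in $u$,
$$\Gamma_n(u)=(1+o(1))u^2+o(1)|u|+M_n(u).$$
The martingale central limit theorem [10, Theorem 7.1.4], applied on each compact interval, shows that $M_n$ converges in law to $W$. Hence
$$\Gamma_n\xrightarrow{d}\Gamma\quad\text{locally uniformly.}\tag{4}$$

Doob's inequality gives $E\sup_{|u|\le r}M_n(u)^2=O(r)$. Therefore $P^*(\sup_{|u|\le2r}|M_n(u)|\ge r^2/4)=O(r^{-3})$. Summing over dyadic $r$, we find that for every fixed $s_0$,
$$\sup\{|u|:\Gamma_n(u)\le s_0\}=O_p(1).\tag{5}$$
The same bounds show that
$$\max_{\mathcal I}X-\min_{\mathcal I}X=O_p(nw^2)=O_p(n^{0.54}).\tag{6}$$

**Step 3: passage to simple graphs.** Let $\mathcal H$ be the history of the first $I+1$ steps, which determines $\Gamma_n$. All degrees are at most $\log^2n$, and whp order $n$ half-edges are still living. So the probability that these steps create a loop or a repeated edge is $o(1)+O(w\log^4n)=o(1)$.

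Given $\mathcal H$, the remaining pairing is uniform. It duplicates one of the revealed edges with probability $O(I\log^4n/n)$. The parameter $\nu$ in (T3) changes by $o_p(1)$ when the revealed half-edges are removed. Thus
$$P^*(\text{simple}\mid\mathcal H)=P^*(\text{simple})+o_p(1).$$
Conditioning on simplicity therefore changes the law of $\mathcal H$ by $o(1)$ in total variation, and (4) holds for the graph process.

**Step 4: the cores are records of $X$.** Apply (1) between step $i\le I$ and the preceding core time. This gives $L_i\le\max_{\mathcal I}X-\min_{\mathcal I}X+2$.

Under $P^*$, given the past, step $i+1$ increases $R$ with probability $O((L_i+k)/n)$. Stop the chain when $L_i$ exceeds a large multiple of $n^{0.54}$, or $i$ exceeds a large multiple of $nw$. Then (6) and Markov's inequality give
$$R_I=O_p(nw\cdot n^{0.54}/n)=O_p(n^{0.31}).\tag{7}$$

Let $0=i_0<\dots<i_J\le I$ be the core times up to $I$. The core at time $i_{J-j}$ is the $j$-th distinct core after $K_\tau$ in the forward process. Write its level as $\lambda_k+\xi u_jn^{-1/3}$, and put $X_*:=X(\ell_0)-2J$.

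We have $L_0=0$, $L_i\ge0$, $J_{i_{J-j}}=J-j$ and $J_I\le J+1$. So Proposition 4.1(iii) yields
$$X(\ell_{i_{J-j}})=X_*+2j+2R_{i_{J-j}},\qquad\min_{[\ell_{i_{J-j}},\,\ell_0]}X\ge X_*+2j-k,\qquad\min_{\mathcal I}X\ge X_*-2-k.$$
Taking $j=0$ shows that $X_*=\min_{\mathcal I}X+O(R_I+1)$. By (7), there is $\delta_n=o_p(1)$ such that, for all $0\le j\le J$,
$$\Big|\Gamma_n(u_j)-\min\Gamma_n-\frac j{\theta b_kn^{1/3}}\Big|\le\delta_n,\qquad\inf_{u\ge u_j}\Gamma_n(u)\ge\min\Gamma_n+\frac j{\theta b_kn^{1/3}}-\delta_n.\tag{8}$$
Since $\min\Gamma_n\le0$, (5) and (8) imply that, for every fixed $s_0$,
$$\max_{j\le s_0n^{1/3}}|u_j|=O_p(1).\tag{9}$$

**Step 5: the time change.** Let $j(m)$ be the number of $l\in(\tau,m]$ with $K_l\ne K_{l-1}$. In reverse time, this event has conditional probability $e(K_l)/l$.

Apply Azuma's inequality and a union bound over intervals. Whp, on every subinterval of $[1,m_0]$ of length at most $n^{0.4}$, the number of changes is within $n^{1/4}$ of the sum of these probabilities. By Lemma 5.2 and (R2), whp $e(K_l)/l=\theta+o(1)$ for all $l\in[\tau,m_0]$. Hence, uniformly for bounded $s$,
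$$j\big(\tau+\lfloor b_kn^{1/3}s\rfloor\big)=\theta b_kn^{1/3}\big(s+o_p(1)\big).\tag{10}$$
For this value of $j$, (2), (9) and the identity $\psi_k'=\pi_{k-1}$ give $Y_n(s)=u_j+o_p(1)$, again uniformly for bounded $s$.

**Step 6: conclusion.** Pass to a subsequence and use Skorokhod's representation theorem. We may then assume that the convergences above hold almost surely, and that the tight sequences in (5) and (9) are bounded. In particular $\min\Gamma_n\to\min\Gamma$.

Let $s_n\to s$, and let $u$ be a limit point of the bounded sequence $Y_n(s_n)$. By (8) and (10),
$$\Gamma(u)=\min\Gamma+s,\qquad\Gamma\ge\min\Gamma+s\ \text{ on }[u,\infty).$$
Almost surely the local minima of $\Gamma$ have distinct values. This holds for $W$, and transfers to $\Gamma$ by the Cameron–Martin theorem on compact intervals.

If $s=0$, it follows that $u=Y(0)$. If $s>0$, the last display gives $Y(s-)\le u\le Y(s)$. Moreover, $\Gamma\ge\min\Gamma+s$ to the right of $Y(s-)$. If both inequalities for $u$ were strict, then $u$ and $Y(s)$ would be two local minima with the same value. So $u\in\{Y(s-),Y(s)\}$.

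The functions $Y_n$ are non-decreasing, and (T5) now gives $Y_n\to Y$ in $J_1$. Evaluation at $0$ is continuous in this topology, which proves the last assertion. ∎

### 5.3. Proof of Theorem 3.2

Every component of $K_m[A_m]$ contains an endpoint of $e_m$. Otherwise it could be added to $K_{m-1}$ inside $G_{m-1}$, keeping minimum degree at least $k$. If both endpoints lie in $A_m$, they are adjacent. This proves connectedness.

Fix $\varepsilon>0$. By (9), there is $r$ such that, with probability at least $1-\varepsilon$ for large $n$, all the cores in question have levels in $\mathcal I':=[\lambda_k-rn^{-1/3},\lambda_k+rn^{-1/3}]$. On this event, each $v\in A_m$ has at least $\deg_{K_m}(v)-k+1$ labels in $\mathcal I'$.

The sets $A_m$ are disjoint. So the total of the terms $\deg_{K_m}(v)-k$ is at most the number of pairs of labels in $\mathcal I'$ that share a vertex. Under $P^*$ this number has mean $O(n\cdot n^{-2/3})=O(n^{1/3})$.

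Next consider an edge of $K_m[A_m]$. Its partner half-edge is either counted by $R$, or is removed at a heavy vertex of $A_m$. Each $v\in A_m$ loses exactly $\deg_{K_m}(v)-k+1$ half-edges while heavy. Thus the total of the terms $(e(K_m[A_m])-|A_m|)_+$ is at most the previous total plus $R_I$. Now use (7). ∎

### 5.4. Proof of Theorem 3.3

Here $k$ is a sufficiently large constant, and $\gamma:=10^{-3}$. Recall that $\pi_{k-2}(\lambda_k)=1/c_k$ and $k-2<\lambda_k<c_k$. By (R5) and Stirling's formula,
$$20\sqrt k\le\mu:=\lambda_k-k\le2\sqrt{k\log k}.$$
It follows that $k\pi_j(\lambda_k)\to1$ as $k\to\infty$, for $j=k,k+1,k+2$.

For vertex sets $U,U'$, let $e(U,U')$ count the ordered pairs of adjacent vertices in $U\times U'$. The next lemma is proved in Appendix B.

**Lemma 5.3.** *Whp $G_{m_0}$, and hence each of its subgraphs, satisfies*
$$e(U,U')\le(|U'|/n+\gamma)\,k|U|\qquad\text{whenever }|U'|\le k^{3/4}|U|.\tag{11}$$

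**Step 1: reduction to a fixed degree sequence.** By Lemma 5.2, whp the degrees of $K_\tau$ fit $\lambda_k$ within $n^{0.77}$. Fix such a sequence $(d(v))$, and let $K$ be generated by a uniform pairing.

We shall prove that four properties (P1)–(P4) hold with probability $1-O(n^{-10})$. By (R4), (T3) and a union bound over $m\le m_0$, they then hold whp for $K_\tau$. Steps 5 and 6 deduce the theorem deterministically from these properties and (11).

Let $C$ be the set of vertices of degree $k$, and $H$ the set of the other vertices. Let $\Lambda\supseteq C$ be the set of vertices of degree at most $k+2$. Write $\operatorname{vol}(U):=\sum_{v\in U}d(v)$ and $N:=\operatorname{vol}(H)$. The Poisson fit and Hölder's inequality with exponent $200$ give
$$0.9kn\le N\le2kn,\qquad\operatorname{vol}(\Lambda)\le4n,\qquad\operatorname{vol}(U)\le2kn(|U|/n)^{0.995}.\tag{12}$$
Since $g(\lambda_k)=0$, we also have
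$$\operatorname{vol}(C)/\operatorname{vol}(C\cup H)=1/(k-1)+\tilde O(n^{-0.23}).\tag{13}$$

Partition the edges of $K$ into *blocks*. Each edge inside $H$ is a block. For each component of $K[C]$, the edges touching that component form a block. The *size* of a block is its number of half-edges at $H$. Deleting a block leaves each vertex of $C$ with degree $k$ or $0$.

**Step 2: large blocks are rare.** We prove:

> **(P1)** For all $t\in[2,n^{1/5}]$, the blocks of size greater than $t$ have total size at most $Nt^{-1/2}$.

Let $t$ be an integer. Let $Z_t$ count the half-edges at $H$ that are paired into a component of $K[C]$ with more than $t/k$ vertices. Then $Z_t$ bounds the total size in (P1).

Explore from one half-edge at $H$ until more than $t/k$ vertices of its component are found, or the component is exhausted. By (13), each pairing reaches a new vertex of $C$ with probability at most $\rho:=(1+\varepsilon)/(k-1)$, where $\varepsilon:=n^{-1/5}$. Hence $EZ_t\le N\rho\,P(T>t/k)$, where $T$ is the total progeny of a branching process with offspring law $\mathrm{Bin}(k-1,\rho)$.

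We bound this tail by the ghost-field argument of percolation theory. Mark each individual independently with probability $q:=\min(1,k/t)$, and let $y$ be the probability that some individual is marked. The Bonferroni inequalities give
$$y\le q+1-(1-\rho y)^{k-1}\le q+(1+\varepsilon)y-y^2/4.$$
So $y\le2\sqrt q+4\varepsilon$, and $P(T>t/k)\le y/(1-e^{-1})\le5\sqrt{k/t}$. Thus $EZ_t\le Nt^{-1/2}/4$.

Adding or removing one pair changes $Z_t$ by at most $2t+1$, so a switching changes it by at most $10t$. By (T2), $Z_t\le Nt^{-1/2}/2$ except with probability $e^{-\Omega(n^{2/5})}$. A union bound over the integers $t$, followed by rounding, proves (P1).

**Step 3: private half-edges.** Let $U\subseteq H$, and let $\mathcal B(U)$ be the family of blocks with a half-edge at $U$. A half-edge $h$ at $U$ is *$U$-private* if both of the following hold:

- it is the only half-edge of its block at $U$;
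- every vertex of $H\setminus U$ touched by its block has exactly one half-edge in the blocks of $\mathcal B(U)$.

We prove:

> **(P2)** Every non-empty $U\subseteq H$ with $|U|\le k^{-200}n$ contains a vertex $v$ with at least $d(v)-k$ $U$-private half-edges.

Condition on the pairs inside $C$. They determine the block sizes, and we assume that these satisfy (P1). Give each block as many *slots* as its size, taking the blocks inside $H$ to be labelled blocks with two slots. The rest of the pairing is then generated by a uniform bijection between the $N$ half-edges at $H$ and the $N$ slots.

Fix $U$ with $|U|=s=xn$, and put $D:=\operatorname{vol}(U)$. By (12), $D\le2ksx^{-0.005}$ and $D\le3Nx^{0.995}$. Call a block *small* if its size is at most $x^{-1/20}$, and *large* otherwise. We explore in two rounds.

*First round.* Place the half-edges at $U$ one at a time. A *clash* occurs when a half-edge lands in a large block, or in a block already met. By (P1), its conditional probability is at most
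$$\frac{Nx^{1/40}+Dx^{-1/20}}{N-D}\le2x^{1/40}.$$
Let $Z'$ be the number of clashes. By (P1) with $t=x^{-1/5}$, the blocks met have at most $Dx^{-1/5}+Nx^{1/10}\le2Nx^{1/10}$ slots.

*Second round.* Fill the remaining slots of these blocks, **large blocks first**. A clash now occurs when a slot of a small block goes to a vertex that already received a slot in this round. At most $4knx^{1/10}$ vertices receive slots, and at least $N/2$ half-edges remain unplaced. By (12), the conditional probability of a clash is at most
$$\frac{2kn(4kx^{1/10})^{0.995}}{N/2}\le x^{0.09}.$$
There are at most $Dx^{-1/20}$ slots in the small blocks met. Let $Z''$ be the number of clashes in this round.

Both $Z'$ and $Z''$ are dominated by binomial variables with mean at most $4ksx^{0.02}$. By (T1), each is at least $ks/4$ with probability at most
$$(16ex^{0.02})^{ks/4}\le x^{ks/400}.$$

At most $2Z'$ half-edges at $U$ lie in a large block or share their block with another half-edge at $U$. Any other non-private half-edge lies in a small block that has a slot at some vertex $v'\notin U$ receiving at least two slots. Either that slot is a clash, or it is the first slot of $v'$. In the latter case the second slot of $v'$ is filled later, so it belongs to a small block and is a clash. This accounts for at most $2Z''$ half-edges.

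So if $Z',Z''<ks/4$, fewer than $ks$ half-edges at $U$ are non-private, and $U$ satisfies (P2). Finally,
$$\sum_{1\le s\le k^{-200}n}2\binom ns(s/n)^{ks/400}=O(n^{-10}).$$

**Step 4: obstructing vertices and a parity vertex.** Let $B_0$ be the set of $v\in H$ that have $d(v)>k+k^{2/3}$ or at least $\gamma k$ neighbours in $\Lambda\setminus\{v\}$. We prove:

> **(P3)** $|B_0|\le k^{-200}n/2$.
>
> **(P4)** At least $n/k^2$ vertices of $C$ have no neighbour in $\Lambda$.

The Poisson tail bounds the number of vertices of degree above $k+k^{2/3}$ by $ne^{-k^{1/3}/3}$. When the half-edges of one vertex are revealed, each is paired into $\Lambda$ with conditional probability at most $5/k$, by (12).

A vertex of degree at most $2k$ therefore has at least $\gamma k$ neighbours in $\Lambda$ with probability at most $(10e/(\gamma k))^{\gamma k}\le e^{-k}$. A vertex of $C$ has none with probability at least $(1-5/k)^k\ge e^{-6}$. A switching changes each count by at most $4$, so (T2) gives (P3) and (P4).

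**Step 5: deleting blocks.** From now on $K$ is simple and satisfies (P1)–(P4) and (11).

Starting from $B_0$, repeatedly add a vertex of $H$ with at least $3\gamma k$ neighbours in the current set. Let $B$ be the final set. Then $|B|\le2|B_0|\le k^{-200}n$. Otherwise the first $|B_0|$ added vertices, together with the set reached at that moment, would violate (11).

The *load* of a vertex of $H$ is its number of half-edges in a given family of blocks. We claim that, for every $U\subseteq B$, some subfamily of $\mathcal B(U)$ has load exactly $d(v)-k$ at each $v\in U$, and load at most $1$ on $H\setminus U$.

We use induction on $|U|$, the empty case being trivial. Choose $v\in U$ by (P2), and take the family for $U\setminus\{v\}$. Its load at $v$ is at most $1\le d(v)-k$. Add blocks of $U$-private half-edges at $v$ until this load is $d(v)-k$. By the first condition of privacy, these blocks are new and distinct, and they change no other load on $U$. By the second, each vertex of $H\setminus U$ that they touch has final load $1$. This proves the claim.

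Delete the family given by the claim for $U=B$. For $v\in H$, write the remaining degree as $k+f(v)$. If $k$ is even, then $\sum_{v\in H}f(v)$ is even, because the degree sum is even.

Suppose that $k$ and this sum are both odd. By (12), $\operatorname{vol}(B)<n/k^2$, so (P4) provides $z\in C$ with no neighbour in $\Lambda\cup B$. Its $k$ edges form a block that has not been deleted. Delete this block too, and update $f$. The sum is now even.

In either case $f=0$ on $B$, $f\ge0$ on $H$, and $f\ge1$ on $H\setminus(B\cup\Lambda)$. Let
$$Q:=\{v\in H:f(v)\ge1\},\qquad F:=K[Q].$$
No edge of $F$ has been deleted. By the definition of $B$, the graph $F$ has minimum degree at least $(1-4\gamma)k$, and $1\le f\le k^{2/3}$ on $Q$.

Write $f(U):=\sum_{v\in U}f(v)$. The Poisson fit gives $\sum_{v\in Q}|f(v)-\mu|\le(\sqrt{\lambda_k}+3)n\le\mu n/10$. Hence
$$\big|f(U)-\mu|U|\big|\le\mu n/10\qquad\text{for all }U\subseteq Q.\tag{14}$$
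It remains to find a spanning subgraph of $F$ with degrees $f$. Deleting its edges leaves degree $k$ on $H$, and degree $k$ or $0$ on $C$, as required.

**Step 6: Tutte's condition.** Let $S,T\subseteq Q$ be disjoint, and let $q$ be the number of components of $F-S-T$. Since $f(Q)$ is even, by (T4) it suffices to prove
$$\Phi:=f(S)-f(T)+\sum_{v\in T}\deg_{F-S}(v)\ge q-1.$$

If $|S|\ge0.99n$, then (14) gives $\Phi\ge0.78\mu n\ge n$. So assume $|S|<0.99n$, and let
$$T_1:=\{v\in T:\deg_{F-S}(v)<\gamma k\}.$$
Then $e(T_1,S)\ge0.995k|T_1|$, and (11) forces $|T_1|\le k^{-3/4}|S|$. Thus $f(T_1)\le k^{-1/12}|S|\le f(S)/2$. Consequently,
$$\Phi\ge\tfrac12f(S)+\tfrac12\gamma k\,|T\setminus T_1|\ge\tfrac14|S\cup T|.\tag{15}$$

Let $U$ be the union of the components of $F-S-T$ with at most $n/2$ vertices. Then $|U|\ge q-1$, and we may assume $U\ne\emptyset$. Each such component $U'$ has $e(U',U')\le(1/2+\gamma)k|U'|$ by (11). Hence
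$$e(U,S\cup T)\ge(1/2-5\gamma)k|U|.$$
By (11) again, either $|S\cup T|>k^{3/4}|U|$ or $|S\cup T|\ge0.49n$.

In the first case, (15) gives $\Phi\ge|U|\ge q-1$. In the second, either $|S|\ge0.4n$ or $|T\setminus T_1|\ge0.05n$. Then (14) and (15) give $\Phi\ge n$. ∎

## Appendix A. Proof of Proposition 4.1

(i) Given the history, the labels of the living half-edges are independent and uniform below the last revealed label. So each partner is uniform among the living half-edges, and so is the first half-edge of a deletion step. The chain can therefore be realized by sampling a uniform pairing first and then exploring it, with a uniform choice of edge at each deletion step.

A peeling step never removes an edge of the current core. At a core time, every non-isolated vertex has degree at least $k$. This proves (i), whatever order is used for peeling.

(ii) While $v$ is heavy, it loses only half-edges whose label is the current maximum. Its living half-edges are therefore those with labels below the current level. When $v$ becomes light, it has fewer than $k$ such labels, and this remains true afterwards.

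(iii) Removing the top half-edge at a heavy vertex changes $(X,L)$ by $(-1,0)$ if the vertex stays heavy, and by $(k-2,k-1)$ if it becomes light. In both cases $L-X$ increases by $1$. Removing a half-edge at a light vertex decreases $L-X$ by $1$, since labels at light vertices do not affect $X$.

So a peeling step changes $L-X$ by $0$ and a deletion step by $2$, minus $2$ if the partner is at a light vertex. This is (1). Strictly between $\ell_{i+1}$ and $\ell_i$, at most one label affects $X$, which gives the other assertion. ∎

## Appendix B. Proofs of Lemmas 5.1, 5.2 and 5.3

**Proof of Lemma 5.1.** In case (a), $N_j(\lambda)$ is a function of $O(n)$ independent pairs (vertex, label). Changing one pair changes it by at most $2$. Its mean is $n\pi_j(\lambda)+O(1)$, by the Poisson approximation to the binomial law.

In case (b), $N_j(\lambda)$ is a sum of independent indicators. Its mean is $n\pi_j(\lambda)+\tilde O(\sqrt n)$, because a Poisson variable of mean $\ell_0$, thinned with probability $\lambda/\ell_0$, is Poisson with mean $\lambda$.

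In both cases, a deviation of $\frac12\sqrt n\log n$ from the mean has probability $e^{-\Omega(\log^2n)}$. Take a union bound over $j$ and over $\lambda$ in a grid of mesh $1/n$. By (T1), with probability $1-n^{-\omega(1)}$ no grid cell and no vertex carries more than $\log^2n$ labels. This extends the estimates to all $\lambda$. ∎

**Proof of Lemma 5.2.** Take $\delta$ from (R1), and fix $m$ with $\delta n\le m\le m_0$. Run the chain in the setting of Lemma 5.1(a), with $\ell_0=c:=2m/n$. The resulting multigraph is simple with probability bounded away from zero, and is then distributed as $G_m$.

Let $i$ be the first core time, and put $\lambda:=\ell_i$. Suppose that the core has at least $\delta n$ vertices. Then $m-i\ge\delta n$, and $\lambda$ is bounded away from zero. By Proposition 4.1(ii) and Lemma 5.1(a), the degrees of the core fit $\lambda$ within $\sqrt n\log n$.

In peeling step $l$, the new level is the maximum of $2m-2l+1$ uniform labels. Therefore
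$$\log(c/\ell_i)=\sum_{l\le i}\frac{E_l}{2m-2l+1},$$
where the $E_l$ are independent standard exponential variables. By Bernstein's inequality, with probability $1-n^{-\omega(1)}$ these sums equal $\frac12\log\frac m{m-i}+\tilde O(n^{-1/2})$, simultaneously for all $i\le m-\delta n$. Hence $2(m-i)=n\lambda^2/c+\tilde O(\sqrt n)$.

The degree counts also give $2(m-i)=n\lambda\psi_{k-1}(\lambda)+\tilde O(\sqrt n)$. So
$$\lambda/\psi_{k-1}(\lambda)=c+\tilde O(n^{-1/2})\le c_k+O(n^{-0.48}).$$
The minimum at $\lambda_k$ is unique and non-degenerate, so $\lambda=\lambda_k+O(n^{-0.24})$. A union bound over $m$, together with (R1), completes the proof. ∎

**Proof of Lemma 5.3.** By monotonicity and (R5), we may work in $G(n,p)$ with $p=(1+\gamma/2)k/n$. Let $|U|=s=xn\ge1$.

Suppose $x\ge1/k$. There are at most $(ek)^{2k^{3/4}s}$ choices of $(U,U')$. The variable $e(U,U')$ is a sum of independent terms in $[0,2]$, with mean at most $(|U'|/n+\gamma/2)ks$. By Bernstein's inequality, (11) fails with probability at most $e^{-\gamma^2ks/40}$. The union bound is $o(1)$.

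Suppose $x<1/k$. There are at most $(e/x)^{2k^{3/4}s}$ choices, and $|U'|/n\le x^{1/4}$. A failure requires at least $\gamma ks/2$ distinct edges between $U$ and $U'$, whereas their mean number is at most $2ksx^{1/4}$. By (T1), this has probability at most
$$(4ex^{1/4}/\gamma)^{\gamma ks/2}\le x^{\gamma ks/10}.$$
The union bound is at most $\sum_{s\le n/k}(s/n)^s=o(1)$. ∎

## Appendix C. Standard tools

**(T1)** A binomial variable with mean $a$ is at least $t>0$ with probability at most $(ea/t)^t$.

**(T2)** Let $Z$ be a function of a uniform pairing with $r$ pairs, and suppose that a switching of two pairs changes $Z$ by at most $\Delta$. Then $P(|Z-EZ|\ge t)\le2\exp(-t^2/(2r\Delta^2))$. This is Azuma's inequality for the pair-exposure martingale; see [26].

**(T3)** [12] Suppose that $\sum d(v)$ has order $n$, $\sum d(v)^2=O(n)$ and $\max d(v)=o(\sqrt n)$. Then a uniform pairing is simple with probability $e^{-\nu/2-\nu^2/4}+o(1)$, where $\nu=\sum d(v)(d(v)-1)/\sum d(v)$.

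**(T4)** [25] A graph $F$ has a spanning subgraph with degrees $f$ if and only if, for all disjoint $S,T$,
$$f(S)-f(T)+\sum_{v\in T}\deg_{F-S}(v)-q_f(S,T)\ge0.$$
Here $q_f(S,T)$ counts the components $U$ of $F-S-T$ with $f(U)+e(U,T)$ odd. The left side has the parity of $f(V(F))$.

**(T5)** Let $y_n,y\in D[0,\infty)$ be non-decreasing, and put $y(0-):=y(0)$. Suppose that $\operatorname{dist}(y_n(s_n),\{y(s-),y(s)\})\to0$ whenever $s_n\to s$. Then $y_n\to y$ in $J_1$. This is [10, Proposition 3.6.5], whose other two conditions follow from monotonicity.

## References

1. D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* 25 (1997).
2. M. Anastos. On a $k$-matching algorithm and finding $k$-factors in random graphs with minimum degree $k+1$ in linear time. Preprint.
3. B. Bollobás. The evolution of sparse graphs. In *Graph Theory and Combinatorics*, Academic Press, 1984.
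4. B. Bollobás, J. H. Kim and J. Verstraëte. Regular subgraphs of random graphs. *Random Structures Algorithms* 29 (2006).
5. J. Cain and N. Wormald. Encores on cores. *Electron. J. Combin.* 13 (2006).
6. S. O. Chan and M. Molloy. $(k+1)$-cores have $k$-factors. *Combin. Probab. Comput.* 21 (2012).
7. H. Chernoff. Estimation of the mode. *Ann. Inst. Statist. Math.* 16 (1964).
8. A. Coja-Oghlan, O. Cooley, M. Kang and K. Skubch. Core forging and local limit theorems for the $k$-core of random graphs. *J. Combin. Theory Ser. B* 137 (2019).
9. A. Dembo and A. Montanari. Finite size scaling for the core of large random hypergraphs. *Ann. Appl. Probab.* 18 (2008).
10. S. N. Ethier and T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.
11. P. Groeneboom. Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* 81 (1989).
12. S. Janson. The probability that a random multigraph is simple. *Combin. Probab. Comput.* 18 (2009).
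13. S. Janson and M. J. Luczak. A simple solution to the $k$-core problem. *Random Structures Algorithms* 30 (2007).
14. S. Janson and M. J. Luczak. Asymptotic normality of the $k$-core in random graphs. *Ann. Appl. Probab.* 18 (2008).
15. J. H. Kim. Poisson cloning model for random graphs. *Proc. ICM*, Vol. III, 2006.
16. J. Kim and D. Pollard. Cube root asymptotics. *Ann. Statist.* 18 (1990).
17. M. Krivelevich, E. Lubetzky and B. Sudakov. Cores of random graphs are born Hamiltonian. *Proc. London Math. Soc.* 109 (2014).
18. T. Łuczak. Size and connectivity of the $k$-core of a random graph. *Discrete Math.* 91 (1991).
19. D. Mitsche, M. Molloy and P. Prałat. $k$-regular subgraphs near the $k$-core threshold of a random graph. arXiv:1804.04173.
20. B. Pittel, J. Spencer and N. Wormald. Sudden emergence of a giant $k$-core in a random graph. *J. Combin. Theory Ser. B* 67 (1996).
21. P. Prałat, J. Verstraëte and N. Wormald. On the threshold for $k$-regular subgraphs of random graphs. *Combinatorica* 31 (2011).
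22. M. Pretti and M. Weigt. Sudden emergence of $q$-regular subgraphs in random graphs. *Europhys. Lett.* 75 (2006).
23. C. M. Sato. On the robustness of random $k$-cores. *European J. Combin.* 41 (2014).
24. G. L. Torrisi, M. Garetto and E. Leonardi. Bootstrap percolation on the stochastic block model. arXiv:2201.13263.
25. W. T. Tutte. The factors of graphs. *Canad. J. Math.* 4 (1952).
26. N. Wormald. Models of random regular graphs. In *Surveys in Combinatorics*, Cambridge University Press, 1999.
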